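\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMBP}{Theorem B$'$}
\newtheorem*{CPL}{Classification of passive points}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Equidistribution at the optimal exponential rate]{Chromatic zeros and equidistribution in parameter space\\ at the optimal exponential rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

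\begin{abstract}
Let $f_\lambda$ be a family of rational maps of degree $d$ with marked points $a$ and $b$. Chio and Roeder proved that the solutions of $f_\lambda^n(a(\lambda))=b(\lambda)$ equidistribute towards the activity current of $a$, provided that all the data are algebraic and defined over $\overline{\mathbb Q}$. We prove this for every holomorphic family. The error is $O((\eta/d)^n)$ for every $\eta>1$, unless $b$ is persistently a superattracting periodic point, in which case we give a sharp bound of another order. The exponent cannot be improved.

As an application, the chromatic zeros of every hierarchical lattice with a connected generating graph have a limiting measure. For $2$-connected generating graphs we also obtain a rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

A question about graph colorings led Chio and Roeder \cite{CR} to an equidistribution theorem for families of rational maps. Their proof uses Diophantine approximation. It works only over $\overline{\mathbb Q}$ and gives no rate. We give an analytic proof that needs no algebraic structure and yields the optimal exponential rate. The application is stated in Section \ref{sec:introA} and the general theorem in Section \ref{sec:introB}.

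\subsection{Chromatic zeros on hierarchical lattices}\label{sec:introA}
Let $\Gamma$ be a connected simple graph with at least three vertices, two of which are marked. Let $\Gamma_0$ be a single edge with its endpoints marked. To form $\Gamma_{n+1}$, substitute a copy of $\Gamma_n$ for each edge of $\Gamma$, attaching it at its marked vertices in either order. Let $V_n$ be the vertex set of $\Gamma_n$, and let $\mu_n$ give mass $1/|V_n|$ to each zero of its chromatic polynomial, counted with multiplicity. In \cite[Theorem A]{CR} the measures $\mu_n$ are shown to converge when $\Gamma$ is $2$-connected and symmetric in its marked vertices.

\begin{THMA}
For every such $\Gamma$, the measures $\mu_n$ converge weakly on $\PP$ to a measure $\mu$. If $\Gamma$ is $2$-connected, there is a finite set $\Sigma\subset\C$ with the following property. For each compact $K\subset\C\setminus\Sigma$ and each $\eps>0$ there is $C$ such that
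\[
\Big|\int\phi\,d\mu_n-\int\phi\,d\mu\Big|\le C\,|V_n|^{-1+\eps}\,\|\phi\|_{C^2}
\]
for all $n$ and all $C^2$ functions $\phi$ supported in $K$.
\end{THMA}

\subsection{Equidistribution in parameter space}\label{sec:introB}
Let $\Lambda$ be a connected complex manifold of dimension $N$, and let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of rational maps of degree $d\ge2$. Let $a,b:\Lambda\to\PP$ be marked points, that is, holomorphic maps. We write $a_n(\lambda)=f_\lambda^n(a(\lambda))$, and $T_a$ for the activity current of $a$.

If $f_\lambda^p(b(\lambda))\equiv b(\lambda)$ for some $p\ge1$, let $\ell$ be the local degree of $f_\lambda^p$ at $b(\lambda)$ for generic $\lambda$, and put $d_b=\ell^{1/p}$. Otherwise put $d_b=1$. Thus $d_b>1$ exactly when $b$ is persistently a superattracting periodic point, and $d_b=d$ exactly when $b$ is persistently exceptional.

\begin{THMB}
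Suppose that $a_n\not\equiv b$ for all $n\ge1$. Let $K\subset\Lambda$ be compact, and let $\eta>1$ satisfy $\eta\ge d_b$. Then there is $C$ such that
\[
\Big|\Big\langle \frac1{d^n}[a_n=b]-T_a,\ \phi\Big\rangle\Big|\le C\Big(\frac{\eta}{d}\Big)^n\|\phi\|_{C^2}
\]
for all $n\ge1$ and all $C^2$ forms $\phi$ of bidegree $(N-1,N-1)$ supported in $K$. In particular, $d^{-n}[a_n=b]\to T_a$ unless $b$ is persistently exceptional.
\end{THMB}

This contains \cite[Theorem C]{CR}. Neither condition on $\eta$ can be relaxed (Section \ref{sec:ex}).

Theorem A also needs convergence at parameters where the degree drops. Let $V$ be a connected complex projective manifold. Let $f:V\times\PP\dashrightarrow\PP$ and $a,b:V\dashrightarrow\PP$ be rational maps that define a holomorphic family of degree $d\geq 2$ with two marked points outside a hypersurface $V_{\rm deg}$. Locally on $V$, choose holomorphic lifts $\tilde f,\tilde a,\tilde b$ to $\C^2$, each without common factors. The divisors of the determinants $\tilde f^n(\tilde a)\wedge\tilde b$ do not depend on these choices. The next statement is \cite[Theorem C$'$]{CR} with $\C$ in place of $\overline{\mathbb Q}$.

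\begin{THMBP}
Suppose that $a_n\not\equiv b$ for all $n\ge1$ and that $b$ is not persistently exceptional. Then the currents $d^{-n}[\tilde f^n(\tilde a)\wedge\tilde b=0]$ converge on all of $V$. Outside $V_{\rm deg}$ the limit is $T_a$.
\end{THMBP}

To prove Theorem B we must rule out that $a_n$ is extremely close to $b$ on a large set. Near the boundary of such a set we find a short path whose image under some $a_l$ has definite size. This image has to shrink exponentially by time $n$.

\medskip\noindent{\bf First technical issue:} close passages to several critical points might produce this shrinking. We show that they cannot do so without creating an attracting cycle (Proposition \ref{prop:chain}).

\medskip\noindent{\bf Second technical issue:} attracting cycles do occur. We show that they matter only near a subexponential number of parameters (Lemmas \ref{lem:lower}--\ref{lem:tame}).

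\subsection{Earlier work}
Dujardin and Favre \cite{DF} proved equidistribution of the parameters at which a marked critical point is preperiodic, under a global hypothesis on the family. Okuyama \cite{Ok1} removed that hypothesis when $a=b$ is a critical point. Convergence for generic targets is discussed in \cite{Duj}. Gauthier and Vigny \cite{GV1} obtained rates for generic targets and for centers of hyperbolic components of polynomials, including $O(nd^{-n})$ for the family $z^d+\lambda$. See \cite{GOV} for rates concerning cycles with a given multiplier.

For a single map, with $a(\lambda)=\lambda$ and $b$ constant, the rate $(\eta/d)^n$ is due to Drasin--Okuyama \cite{DO} and Dinh--Sibony \cite{DS}. Hao--Ji \cite{HJ} and Okuyama \cite{Ok2} recently improved it to $nd^{-n}$. For a single map and a nonconstant target, Theorem B appears to be new already. For example, it gives the rate $(\eta/d)^n$ for periodic points and $C^2$ test functions. The known rate there is $(nd^{-n})^{1/2}$, which holds for $C^1$ test functions \cite{GV2}.

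Several ideas in the proof are borrowed. Step 1 of Proposition \ref{prop:chain} is Przytycki's argument \cite{Prz}. Step 2 is inspired by the analysis of closest returns that Levin, Przytycki and Shen \cite{LPS} carried out for one critical point. Bounding a potential by a number of zeros times an area goes back to Selberg, and is used in dynamics in \cite{DO,GV1,Ok2}. The use of a parameter at which $a$ lands on a repelling cycle follows \cite{DF,CR}.

We do not know whether $\eta^n$ can always be replaced by $n$ when $d_b=1$. We obtain no rate at the points of $V_{\rm deg}$.

\subsection{Structure of the paper}
Section \ref{sec:basics} recalls activity currents and states the estimate on potentials behind Theorem B. Section \ref{sec:chain} concerns the dynamics of a single map. Theorems B, B$'$ and A are proved in Sections \ref{sec:B}, \ref{sec:Bp} and \ref{sec:A}. Section \ref{sec:ex} contains the examples.

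\section{Basics on activity currents}\label{sec:basics}

\subsection{Notation}
Let $\sigma$ be the distance on $\PP$ given by the metric $|dz|/(1+|z|^2)$, so that $\sin\sigma$ is the chordal distance. We write $B(z,s)$ for closed $\sigma$-balls, $\D(t,s)$ for open Euclidean discs, and $\D_s=\D(0,s)$. The \emph{radius} of a compact set about a point is the largest distance from the point to a point of the set. For a meromorphic function $g$, put $g^\#=|g'|/(1+|g|^2)$. For a rational map $f$, let $\|f'\|$ be the norm of its derivative in the spherical metric.

Let $\K$ be a compact set of rational maps of degree $d$. Factoring homogeneous polynomials gives, uniformly for $f\in\K$ and with multiplicities,
\begin{equation}\label{eq:prod}
\sigma(f(x),y)\asymp\prod_{f(\zeta)=y}\sigma(x,\zeta),\qquad \|f'(x)\|\asymp\prod_{c\in{\rm Crit}(f)}\sigma(x,c).
\end{equation}

\subsection{Potentials}
Choose local lifts and put $\tilde a_n=\tilde f^n(\tilde a)$. There is a continuous plurisubharmonic (PSH) function $H$ with $\log\|\tilde a_n\|=d^nH+O(1)$ locally uniformly, and $T_a=\ddc H$. The point $a$ is \emph{passive} where $(a_n)$ is locally a normal family, and \emph{active} elsewhere. The current $T_a$ is supported on the active parameters. See \cite{DeM} and \cite[Section 2]{CR}. Put
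\[
w_n=-\log\sin\sigma(a_n,b)\ge0,\qquad v_n=\log|\tilde a_n\wedge\tilde b|-d^nH .
\]
Then
\begin{equation}\label{eq:pot}
\ddc v_n=[a_n=b]-d^nT_a,\qquad v_n=-w_n+O(1).
\end{equation}
So the error in Theorem B is controlled by $d^{-n}(1+\|w_n\|_{L^1})$. Our main estimate says that a bound for $w_n$ at one parameter is enough.

\begin{theorem}\label{thm:prox}
Suppose that $a_n\not\equiv b$ for $n\ge1$, and that $w_n(\lambda_0)=O(n)$ as $n\to\infty$ for some $\lambda_0\in\Lambda$. Then $\int_Kw_n=O(\eta^n)$ for all $K$ and $\eta$ as in Theorem B.
\end{theorem}

We use the compactness theorem for PSH functions \cite[Theorem 4.1.9]{Hor}. On a connected open set, a sequence of PSH functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

\subsection{Passive points}
The following is \cite[Theorem 4]{DF}, in the form proved for arbitrary marked points in \cite[Section 2]{CR}.

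\begin{CPL}
If $a$ is passive on all of $\Lambda$, one of the following holds.
\begin{enumerate}
\item[(i)] The point $a(\lambda)$ is preperiodic for no $\lambda$.
\item[(ii)] The point $a$ is persistently preperiodic.
\item[(iii)] A persistently attracting cycle attracts $a(\lambda)$ for every $\lambda$.
\item[(iv)] For every $\lambda$, the orbit of $a(\lambda)$ enters the linearization domain of a persistently irrationally neutral cycle. The parameters at which $a$ is preperiodic form a proper analytic subset.
\end{enumerate}
\end{CPL}

\section{Exponential contraction forces an attracting cycle}\label{sec:chain}

\subsection{One iterate}
Fix $\K$ as above. The constants $C_0,\dots,C_3$ depend only on $\K$. Let $z_0,z_1,\dots$ be an orbit of some $f\in\K$. Put
\[
D_j=\sigma(z_j,{\rm Crit}(f)),\qquad \alpha_j=\|f'(z_j)\|,
\]
and let $\Phi_j(s)$ be the radius of $f(B(z_j,s))$ about $z_{j+1}$.

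\begin{lemma}\label{lem:one}
There is $C_0\ge2$ such that the following hold for $0<s\le s'\le1$.
\begin{enumerate}
\item $s^d/C_0\le\Phi_j(s)\le C_0s(D_j+s)$, and $\Phi_j(s')\le C_0(s'/s)^d\Phi_j(s)$.
\item If $\sigma(x,z_j)=s\le D_j/C_0$, then $\big|\log\big(\sigma(f(x),z_{j+1})/(\alpha_js)\big)\big|\le C_0s/D_j$.
\item If a continuum $X\ni z_j$ has radius at least $s$ about $z_j$, then $f(X)$ has radius at least $\Phi_j(s)/C_0$ about $z_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_d$ be the preimages of $z_{j+1}$, and put $\Pi(s)=\prod_i(\sigma(z_j,\zeta_i)+s)$. By \eqref{eq:prod}, $\Phi_j(s)\le C\Pi(s)$. Choose $s''\in[s/2,s]$ that differs from every $\sigma(z_j,\zeta_i)$ by at least $s/(8d)$. On the circle of radius $s''$ about $z_j$, \eqref{eq:prod} gives $\sigma(f(x),z_{j+1})\ge\Pi(s)/C$. This proves (3) and $\Phi_j\asymp\Pi$, hence the first and last inequalities in (1). The remaining one follows from $\|f'(x)\|\le C\sigma(x,{\rm Crit}(f))$.

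For (2), rotate source and target so that $z_j=z_{j+1}=0$. On a disc $|x|\le D_j/C$ we have $|f|<1$ and $|f'(x)|\asymp|f'(0)|$. Cauchy's estimate gives $f'(x)=f'(0)(1+O(|x|/D_j))$, and we integrate.
\end{proof}

Consequently there is $C_1\ge1$ such that
\begin{equation}\label{eq:C1}
\Phi_j(s)\le C_1s,\qquad \alpha_j\ge D_j^{d-1}/C_1,\qquad \Phi_j(4D_j)\le C_1\alpha_jD_j\quad\text{if }4D_j\le1 .
\end{equation}

\subsection{Chains}
Fix $\eps\in(0,1)$ and a large integer $n$, and put $\delta=e^{-\eps n}$. A \emph{chain} from time $j$ to time $j'\ge j$ is a sequence of radii $\rho_j,\dots,\rho_{j'}\in[\delta^2,1/10]$ such that
\begin{equation}\label{eq:chain}
\rho_{i+1}\ge(1+1/n)\,\Phi_i(\rho_i)\qquad(j\le i<j').
\end{equation}
It is \emph{closed} if $j<j'$ and $B(z_{j'},\rho_{j'})\subset B(z_j,\rho_j)$. Any map within uniform distance $\delta^2/(2n)$ of $f$ sends each ball $B(z_i,\rho_i)$, $i<j'$, into the next one. So a closed chain traps orbits forever, and it does so for all these maps.

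\begin{proposition}\label{prop:chain}
Given $\K$, $\eps$ and $r>0$, the following holds for all large $n$. Let $1\le m\le n$. For $0\le j<m$, let $X_j\ni z_j$ be a continuum of radius $r_j\ge\delta$ about $z_j$, and put $r_m=\delta$. Suppose that $r_0\ge r$ and that
\[
f(X_j)\subset B\big(z_{j+1},(1+1/n)r_{j+1}\big)\qquad(0\le j<m).
\]
Then there is a closed chain whose times lie in $[0,m]$.
\end{proposition}

\begin{proof}
Assume that there is no such chain. All times below lie in $[0,m]$.

\medskip\noindent{\bf Step 1: close passages are rare.}
Let $t_1=2\log(40C_0)$, $C_2=2\log(2C_1)$, and $t_1\le t\le\eps n$. We claim that
\begin{equation}\label{eq:return}
\text{if $j<j'$ and $z_j,z_{j'}$ are within $e^{-t}$ of the same critical point, then $j'-j\ge t/C_2$.}
\end{equation}
Otherwise put $\rho_j=4e^{-t}$, and $\rho_i=40C_0e^{-2t}(2C_1)^{i-j-1}$ for $j<i\le j'$. By Lemma \ref{lem:one}(1) and \eqref{eq:C1} this is a chain. Since $\rho_{j'}\le e^{-t}$, it is closed. This proves \eqref{eq:return}. It follows that at most $C_3n/t$ times satisfy $D_j\le e^{-t}$.

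\medskip\noindent{\bf Step 2: going back to a critical passage.}
\emph{For every $\beta\in(0,1)$ there is $\beta'\in(0,\beta)$, depending only on $\beta$ and $\K$, such that the following holds for large $n$. If $\rho\le1/10$ and $r_k\le e^{-\beta n}\rho$, then there is a chain from some time $j<k$ to $k$ with}
\begin{equation}\label{eq:step2}
\rho_k\le\rho,\qquad \rho_j\le e^{-\beta'n},\qquad \max(r_j,D_j)\le e^{-\beta'n}\rho_j .
\end{equation}

\smallskip\noindent\emph{Weights.}
Put $\kappa=\beta/100$, $\theta=\kappa/(4C_0)$ and $S=2C_1/\theta$. Fix $t_*\ge t_1$ with $C_3\log S\le\kappa t_*$. Call a time $i$ \emph{near} if $D_i\le e^{-t_*}$, and \emph{far} otherwise. Let $\omega_i=e^\kappa S$ at near times and $\omega_i=e^\kappa$ at far times. By Step 1, $\prod_{i<k}\omega_i\le e^{2\kappa n}$. By Lemma \ref{lem:one}(2),
\begin{equation}\label{eq:crit}
\text{\eqref{eq:chain} holds at time $i$ whenever $\rho_i\le\theta D_i$ and $\rho_{i+1}\ge e^{\kappa/2}\alpha_i\rho_i$.}
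\end{equation}
Define $A_k=y_k=1$ and
\[
A_i=\prod_{i\le h<k}\omega_h\alpha_h,\qquad y_i=A_iD_i\quad(i<k),\qquad \xi_-=e^{-\beta n/2}\rho,\qquad \xi_+=e^{-\beta n/4}\rho .
\]
Roughly, $y_i$ is the radius of the ball at time $k$ whose pullback reaches a critical point at time $i$. Let $j_0$ be the last time with $y_{j_0}\le\xi_-$, or $-1$ if there is none. We claim that
\begin{equation}\label{eq:small}
r_i\le e^{-\beta n/3}\,\xi_-/A_i\qquad(j_0<i\le k).
\end{equation}
Put $\hat r_i=r_ke^{4(k-i)/n}/(\alpha_i\cdots\alpha_{k-1})$. This is at most the right side of \eqref{eq:small}, so $\hat r_i\le e^{-\beta n/3}D_i$ for $j_0<i<k$. Suppose that $r_{i+1}\le\hat r_{i+1}$ but $r_i>\hat r_i$. Then $X_i$ has a point at distance $\hat r_i$ from $z_i$. By Lemma \ref{lem:one}(2), its image is at distance at least $e^{-1/n}\alpha_i\hat r_i=e^{3/n}\hat r_{i+1}$ from $z_{i+1}$, contrary to the hypothesis. So \eqref{eq:small} follows by descending induction. If $j_0=-1$, it makes $r_0$ exponentially small. Hence $j_0\ge0$.

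\smallskip\noindent\emph{Records.}
Call $j\in[j_0,k]$ a \emph{record} if $y_j<y_i$ for all $i\in(j,k]$. Both $j_0$ and $k$ are records. If $j<k$ is a record and $j^+$ is the next one, then $y_{j^+}=\min_{j<i\le k}y_i$. The intervals $[y_j,y_{j^+}]$ cover $[\xi_-,\xi_+]$. For $j>j_0$, \eqref{eq:C1} bounds their logarithmic lengths:
\begin{equation}\label{eq:gap}
\log\frac{y_{j^+}}{y_j}\le\log\frac{y_{j+1}}{y_j}\le\log\frac2{\alpha_jD_j}\le\log(2C_1)+d\log\frac1{D_j}.
\end{equation}
We will show that one of these intervals is long.

To each record $j\in(j_0,k)$ we attach a chain from $j$ to $k-1$. Put
\[
\rho_i=\theta e^{-\kappa(i-j)/2}\,y_j/A_i\ \le\ \theta e^{-\kappa(i-j)/2}D_i\qquad(j\le i<k),
\]
except that $\rho_j=4D_j$ if $j$ is near. By \eqref{eq:small}, $\rho_i\ge r_i\ge\delta$. Inequality \eqref{eq:chain} follows from \eqref{eq:crit}, except at a near time $i=j$. There $\rho_{j+1}\ge\theta S\alpha_jD_j\ge2\Phi_j(4D_j)$ by \eqref{eq:C1}.

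Let $j<j'$ be far records in $(j_0,k)$ with $\sigma(z_j,z_{j'})\le\theta e^{-t_*}/2$. If $j'-j$ exceeds a constant depending on $\beta$, the chain of $j$ closes at time $j'$. By the pigeonhole principle, the number of far records is bounded in terms of $\beta$. By \eqref{eq:gap}, so is the total logarithmic length of their intervals.

Next let $j<j'$ be near records in $(j_0,k)$ with the same nearest critical point $c$. If $D_{j'}\le D_j$, the chain of $j$ closes at time $j'$. So $D_{j'}>D_j$, and $z_j\in B(z_{j'},4D_{j'})$. Suppose that $j''=2j'-j<k$, and consider the chain of $j'$. Its ball at time $j''$ contains $f^{j'-j}(z_j)=z_{j'}$. Hence
\[
\rho_{j''}\le\theta D_{j''}\le\theta(\rho_{j''}+D_{j'}),
\]
so $\rho_{j''}\le D_{j'}$, and this chain closes at time $j''$. Therefore $j''\ge k$, which means that $k-j'\le(k-j)/2$.

List the near records in $(j_0,k)$ belonging to $c$ as $j_1<j_2<\cdots$. We have shown that $k-j_h\le2^{1-h}n$ and that $D_{j_h}$ increases with $h$. Also $D_{j_h}\ge r_{j_h}\ge\delta$ by \eqref{eq:small}. So \eqref{eq:return} gives, for $h\ge2$,
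\[
\log(1/D_{j_h})\le C_2(j_h-j_{h-1})\le C_22^{2-h}n .
\]
By \eqref{eq:gap}, there is $h_0=h_0(\beta,\K)$ such that the intervals of all near records with $h>h_0$, over all $c$, have total logarithmic length at most $\beta n/16$.

The interval $[\xi_-,\xi_+]$ has logarithmic length $\beta n/4$. So at most $(2d-2)h_0+1$ records, counting $j_0$, cover a part of it of logarithmic length at least $\beta n/8$. Put $\chi=\beta/(16((2d-2)h_0+1))$. We obtain a record $j<k$ and a number $\xi$ with
\[
[e^{-\chi n}\xi,\ e^{\chi n}\xi]\subset[y_j,y_{j^+}]\cap[\xi_-,\xi_+].
\]

\smallskip\noindent\emph{The chain.}
Put $\rho_i=\xi/A_i$ for $j<i\le k$. Then $\rho_k\le e^{-\chi n}\rho$, and $\rho_i\le e^{-\chi n}D_i$ for $i<k$. Also $\rho_i\ge e^{\beta n/3}r_i$ by \eqref{eq:small}. By \eqref{eq:crit} these radii form a chain. Define $\rho_j$ by $2\Phi_j(\rho_j)=\rho_{j+1}$. Lemma \ref{lem:one}(1) gives $\rho_j=O(e^{-\chi n/d})$. It also shows that, for $s\le1$ and $\tau<1$,
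\[
\Phi_j(s)\le\tau\Phi_j(\rho_j)\quad\Longrightarrow\quad s\le(C_0\tau)^{1/d}\rho_j .
\]
Since $y_j\le e^{-\chi n}\xi$, we have $\alpha_jD_j\le e^{-\chi n}\rho_{j+1}$. By Lemma \ref{lem:one}(2) we may therefore take $s=D_j/C_0$ and $\tau=O(e^{-\chi n})$. By Lemma \ref{lem:one}(3) we may also take $s=\min(r_j,1)$ and $\tau=4C_0e^{-\beta n/3}$. This gives \eqref{eq:step2} with $\beta'=\chi/(2d)$. In particular $\rho_j\ge r_j\ge\delta$, so $\rho_j,\dots,\rho_k$ is a chain.

\medskip\noindent{\bf Step 3: closing a chain.}
Put $\beta_0=\eps/2$ and $\beta_{h+1}=\beta_h'$. Step 2 applies to $k=m$, $\rho=1/10$, $\beta=\beta_0$, and its conclusion allows it to be applied again. For any fixed number of steps and all large $n$, we get times $m>k_1>k_2>\cdots$ and radii $\varrho_h$ with
\[
4D_{k_h}\le\varrho_h\le e^{-\beta_hn}.
\]
By concatenation, for $h'>h$ there is a chain that starts at time $k_{h'}$ with radius $\varrho_{h'}$ and ends at time $k_h$ with radius $\varrho_h$.

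By Step 1, at most $2C_3/\beta_h$ times have $D_j\le e^{-\beta_hn/2}$. So for each $h$ there is $h'\in(h,\,h+1+2C_3/\beta_h]$ with $\varrho_{h'}>e^{-\beta_hn/2}\ge2\varrho_h$. Repeating this, we find $2d-1$ indices, bounded in terms of $\eps$ and $\K$, along which $\varrho_h$ at least doubles. Two of them, say $h<h'$, have the same nearest critical point. Then
\[
\sigma(z_{k_h},z_{k_{h'}})+\varrho_h\le\tfrac14(\varrho_h+\varrho_{h'})+\varrho_h<\varrho_{h'} .
\]
The chain from $k_{h'}$ to $k_h$ is closed, which is a contradiction.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

\subsection{The local estimate}
Until Section \ref{sec:global} we assume that $d_b=1$ and that $\Lambda$ is a neighborhood of the closed ball $\overline{\BB}_{10}\subset\C^N$ on which lifts exist. We also assume that $b\equiv0$. Locally this is achieved by a holomorphically varying M\"obius conjugacy, which changes $w_n$ by $O(1)$.

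Write $\tilde f_\lambda^p(z,1)=(P_p(\lambda,z),Q_p(\lambda,z))$. Since $d_b=1$, one of the functions $P_p(\lambda,0)$ and $\partial_zP_p(\lambda,0)$ is not identically zero. Call it $\psi_p$. Given $\eps\in(0,1)$, put
\[
p_0=\lceil 8d(\log d)/\eps\rceil,\qquad \psi=\psi_1\cdots\psi_{p_0},\qquad \delta=e^{-\eps n}.
\]

\begin{proposition}\label{prop:local}
Let $n$ be large, depending on $\eps$. If some $\lambda_0\in\BB_1$ satisfies $w_n(\lambda_0)\le\delta^{-1}$ and $|\psi(\lambda_0)|\ge e^{-n^2}$, then $\int_{\BB_1}w_n\le\delta^{-45}$.
\end{proposition}

Restrict everything to a disc $t\mapsto\lambda_0+2tv$, where $|t|<4$ and $\|v\|=1$, and rename the variable $\lambda\in\D_4$. We will prove that
\begin{equation}\label{eq:goal}
\int_{\D_1}w_n\le\delta^{-44}.
\end{equation}
All constants will be independent of $\lambda_0$ and $v$, though they may depend on $\eps$. The proposition then follows by integrating over $v$. We may assume that $a_n$ is not constant on the disc.

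Fix $L\ge2$ such that $f_\lambda(z)$ is $L$-Lipschitz in each variable and $a^\#\le L$. Then $a_{j+1}^\#\le L(a_j^\#+1)$. Call a closed disc of radius $s$ \emph{tame} if $s\,a_n^\#<1/4$ on it. Every disc of radius at most $s_0=(2L)^{-n-3}$ is tame. Choose $M\in[\delta^{-3},2\delta^{-3}]$ so that $a_n$ has no critical point on $\{|a_n|=e^{-M}\}\cap\overline\D_2$.

We will use the minimum modulus estimate, which follows by dividing out a Blaschke product and applying Harnack's inequality.

\begin{itemize}
\item[(MM)] Let $\varphi$ be holomorphic and bounded by a fixed constant on $\D_3$. Suppose that $|\varphi|\ge e^{-A}$ somewhere in $\overline\D_1$, where $A\ge1$. Then $\varphi$ has $O(A)$ zeros in $\D_{2.8}$. If $\rho\le1/2$, then $|\varphi|\ge\rho^{CA}$ at every point of $\D_{2.5}$ whose distance to the zeros is at least $\rho$.
\end{itemize}

\subsection{The exceptional parameters}
Put $\tau=\delta^4$. Choose $\tau/10$-dense subsets of $\overline\D_2$ and of $\PP$, each with $O(\tau^{-2})$ points. For $\lambda'$ in the first, $z'$ in the second, and $0\le k\le n$, consider
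\[
\Theta(t,x)=f^k_{\lambda'+\tau t}\big(\iota(\tau x)\big),
\]
where $\iota$ is a fixed rotation of $\PP$ with $\iota(0)=z'$. Call $\Theta$ \emph{admissible} if $|\Theta|\le1$ on $\D_4\times\D_4$.

\begin{lemma}\label{lem:lower}
Every admissible $\Theta$ satisfies $|\Theta(t_0,x_0)|\ge e^{-1/\delta}$ for some $(t_0,x_0)\in\D_1\times\D_1$.
\end{lemma}

\begin{proof}
Suppose not. By (MM), $\psi$ has $O(n^2)$ zeros in $\D_{2.8}$. So some $\lambda\in\D(\lambda',\tau)$ is at distance at least $\tau/n^2$ from them, and there $|\psi(\lambda)|\ge e^{-n^4}$. Put $f=f_\lambda$ and $z_j=f^j(z')$. Let $r_j$ be the minimum of $1$ and the radius of $f^j(B(z',\tau/2))$ about $z_j$. Then $r_k\le2e^{-1/\delta}$. By Lemma \ref{lem:one} and \eqref{eq:C1},
\[
r_{j+1}\ge r_j\max(r_j,D_j)^{d-1}/C .
\]
If $q$ of the times $j<k$ have $D_j\le e^{-n^5}$, it follows that $\log(1/r_k)\le Cn^6d^q$. Hence $q\ge\eps n/(2\log d)$. So two of these times have the same nearest critical point $c$ and differ by some $p\le p_0$.

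Thus $\sigma(f^p(c),c)=O(e^{-n^5})$. Put $\rho=e^{-n^5/2}$. Since $c$ is critical, $f^p$ maps $B(c,\rho)$ into itself. So $z_k$, and with it the point $0$, is within $O(\rho)$ of one of $c,\dots,f^{p-1}(c)$. Therefore $f^p(0)$ and $(f^p)'(0)$ are both $O(\rho)$. This gives $\psi(\lambda)=O(\rho)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:steep}
For each admissible $\Theta$ there is a set $E_\Theta\subset\C$ of $O(M^2)$ points with the following property. Suppose that $|t_*|\le1$, that $e^{-1/\delta}\le R\le1$, and that $\D(t_*,M^2R)$ misses $E_\Theta$. Then the $x$-projection of any path in
\[
\{(t,x):\ |t-t_*|\le R,\ |x|\le1,\ |\Theta(t,x)|\le e^{-M}\}
\]
has diameter less than $1/2$.
\end{lemma}

\begin{proof}
Take a Taylor polynomial $P$ of degree $O(M)$ with $|P-\Theta|\le e^{-M}$ on $\D_3\times\D_3$. Let $P_1$ be the product of its distinct irreducible factors that involve $x$. Let $x_0$ be as in Lemma \ref{lem:lower}. Choose $x_1,x_2$ within $1/10$ of $0$ and $1$ respectively, with $P(\cdot,x_i)\not\equiv0$. Let $E_\Theta$ consist of the zeros of $P(\cdot,x_i)$ for $i=0,1,2$, together with the zeros of the leading coefficient and the discriminant of $P_1$ with respect to $x$.

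Over $\D(t_*,M^2R)$, the roots of $P(t,\cdot)$ are $O(M)$ holomorphic functions that omit $x_1,x_2,\infty$. By the Schwarz--Pick lemma, each of them has spherical oscillation $O(M^{-2})$ on $|t-t_*|\le R$. For these $t$, (MM) gives $|P(t,x_0)|\ge\exp(-C\delta^{-2})$. Now apply (MM) in the variable $x$. If $|x|\le1$ and $x$ is at distance at least $M^{-2}$ from the roots, then
\[
|P(t,x)|\ge\exp(-C\delta^{-2}\log M)>2e^{-M}.
\]
So the projection in question is covered by $O(M)$ discs of radius $O(M^{-2})$. Being connected, it has diameter $O(1/M)$.
\end{proof}

Let $E$ be the union of the sets $\lambda'+\tau E_\Theta$ over all admissible $\Theta$. It has $O(n\tau^{-4}M^2)$ points, hence at most $\delta^{-23}$.

\begin{lemma}\label{lem:tame}
Let $\gamma$ be a path in $\{|a_n|\le e^{-M}\}$ that starts at $\lambda_*\in\overline\D_2$ and has radius $R>0$ about $\lambda_*$. If $R\le\delta^7\min(1,\dist(\lambda_*,E))$, then $\overline\D(\lambda_*,\delta R)$ is tame.
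\end{lemma}

\begin{proof}
Suppose not, so that $R>s_0$. For $s\in[\delta R,R]$, let $l(s)$ be the first $j$ such that $s\,a_j^\#\ge1/4$ somewhere on $\overline\D(\lambda_*,s)$. This is a nonincreasing function with values in $[1,n]$. Among the scales $4^i\delta R$ there is therefore one, $s\le R/4$, with $l(s)-l(4s)\le3/\eps$. Put $l=l(s)$.

The map $t\mapsto a_l(\lambda_*+st)$ has spherical derivative at most $C(\eps)$ on $\D_4$, and at least $1/4$ somewhere on $\overline\D_1$. Such maps form a compact family of nonconstant maps. None of them is constant on a continuum joining $0$ to the unit circle. By compactness, $a_l(\gamma)$ has radius at least some $r(\eps)>0$ about $a_l(\lambda_*)$.

Put $f=f_{\lambda_*}$, $z_j=a_j(\lambda_*)$ and $X_j=a_j(\gamma)$. The set $X_n$ has radius less than $\delta$ about $z_n$. Let $m\le n$ be the first time after $l$ at which this radius is at most $\delta$. Every point of $f(X_j)$ is within $LR\le\delta/n$ of $X_{j+1}$. So Proposition \ref{prop:chain} applies to the times $l,\dots,m$. It gives a closed chain that starts at some time $j\in[l,m)$.

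Choose $\lambda'$ and $z'$ within $\tau/10$ of $\lambda_*$ and $z_j$, and take $k=n-j$. For $|t|<4$, the map $f_{\lambda'+\tau t}$ is within $5L\tau\le\delta^2/(2n)$ of $f$. Also $\iota(\D_{4\tau})\subset B(z_j,\delta^2)$. So $\Theta$ maps $\D_4\times\D_4$ into a ball of the chain that contains $z_n$. This ball has radius at most $1/10$ and $|z_n|\le e^{-M}$, so $\Theta$ is admissible.

For $\lambda\in\gamma$, put $t=(\lambda-\lambda')/\tau$ and $x=\iota^{-1}(a_j(\lambda))/\tau$. Then $\Theta(t,x)=a_n(\lambda)$. At the start of the path $|x|\le1/5$. Since $X_j$ has radius at least $\delta$, the path reaches $|x|=1$, and we stop it there. As $M^2R<\dist(\lambda_*,E)$, this contradicts Lemma \ref{lem:steep}, applied with $R/\tau$ in place of $R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
Put $u=\log^+(e^{-M}/|a_n|)$, so that $w_n\le u+M+1$ and $u(0)=0$. Let $\nu=\ddc\max(\log|a_n|,-M)$ where $|a_n|<1$, and $\nu=0$ elsewhere. This is the pullback by $a_n$ of the uniform probability measure on the circle $|z|=e^{-M}$. We have $\ddc u=\nu-[a_n=0]$.

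If a tame disc $\overline\D(\lambda,s)$ meets $\{|a_n|=e^{-M}\}$, then $|a_n|<1$ on it. Jensen's formula then gives
\begin{equation}\label{eq:jensen}
\int\log^+\frac{s}{|\zeta-\lambda|}\,d\nu(\zeta)\le M,\qquad\text{and so}\qquad \nu(\D(\lambda,s/2))\le2M .
\end{equation}

Consider the components of $\{u>0\}\cap\D_2$. By the choice of $M$, their boundaries in $\D_2$ are smooth and disjoint. Call a component \emph{inner} if its closure lies in $\D_2$. Let $W_1$ be the union of the other components that meet $\D_{3/2}$. Each of these has diameter at least $1/2$.

Let $Y$ be either the boundary of one inner component $W$, or the set $\partial W_1\cap\D_{3/2}$. We claim that
\begin{equation}\label{eq:flux}
\nu(Y)\le\delta^{-43}.
\end{equation}
Put $\Delta=\min(1/2,\operatorname{diam}W)$ in the first case and $\Delta=1/2$ in the second. Then $\operatorname{diam}Y\le8\Delta$. From each $\lambda\in Y$ there are paths in $\{|a_n|\le e^{-M}\}$ of every radius up to $\Delta/3$. By Lemma \ref{lem:tame}, the disc about $\lambda$ of radius
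\[
s(\lambda)=\max\big(s_0,\ \delta^8\min(\Delta/3,\dist(\lambda,E))\big)
\]
is tame. The values of $s(\lambda)$ fall into $O(n)$ dyadic ranges $[s,2s)$. For a given range, either $\Delta\le6\delta^{-8}s$, or the corresponding points $\lambda$ lie within $2\delta^{-8}s$ of $E$. In both cases these points are covered by $O(\delta^{-23}\delta^{-16})$ discs of radius $s/2$ with centers among them. So \eqref{eq:jensen} gives $\nu(Y)=O(n\delta^{-39}M)$, which proves \eqref{eq:flux}.

An inner component $W$ is mapped properly by $a_n$ onto $\D_{e^{-M}}$, with degree $\nu(\partial W)$. So on $W$ the function $u$ is a sum of at most $\delta^{-43}$ Green functions $g$ of $W$. The area $A(t)$ of $\{g>t\}$ satisfies $-A'(t)\ge2A(t)$, by the Cauchy--Schwarz and isoperimetric inequalities. Hence $\int_Wg\le\frac12\operatorname{area}(W)$. The inner components therefore contribute at most $2\pi\delta^{-43}$ to $\int u$.

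Let $u_1$ equal $u$ on $W_1$ and $0$ elsewhere. Let $\nu_1$ be the restriction of $\nu$ to $\partial W_1\cap\D_{3/2}$, and let $G$ be its Green potential in $\D_{3/2}$. Since $\ddc u_1\le\nu_1$, the function $u_1+G$ is superharmonic in $\D_{3/2}$. By \eqref{eq:flux}, and by \eqref{eq:jensen} for the disc $\overline\D(0,s_0)$,
\[
\frac1\pi\int_{\D_1}u_1\le u_1(0)+G(0)=G(0)\le\delta^{-43}\log(2/s_0)+M=O(n\delta^{-43}).
\]
Adding the two contributions proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:prox}}\label{sec:global}
Suppose first that $d_b=1$. Call a parameter \emph{good} if it has a neighborhood over which $\int w_n=O(\eta^n)$ for every $\eta>1$. The good parameters form an open set.

The point $\lambda_0$ is good. To see this, take a chart as above centered at $\lambda_0$, and fix $\eps$. The Lipschitz constant of $a_n$ is $e^{O(n)}$. So $w_n=O(n)$ on a ball of radius $e^{-Cn}$ about $\lambda_0$. Since $\psi$ vanishes to finite order at $\lambda_0$, this ball contains a point with $|\psi|\ge e^{-n^2}$ when $n$ is large. Proposition \ref{prop:local} applies at that point, and $\eps$ was arbitrary.

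Now take a chart centered at a limit of good parameters. The good parameters in $\BB_1$ form a nonempty open set. At almost every point of this set, all the $\psi_p$ are nonzero, and $w_n=O(\eta^n)$ for every $\eta>1$ by the Borel--Cantelli lemma. Proposition \ref{prop:local} applies at such a point for every $\eps$, so the center of the chart is good. As $\Lambda$ is connected, all parameters are good.

Suppose now that $d_b=\ell^{1/p}>1$. In $\Lambda\times\PP$, the divisor $\{f^p_\lambda(z)=b(\lambda)\}$ is the sum of $\ell$ times the graph of $b$ and finitely many other irreducible components $Y$, with multiplicities $m_Y$. Each $Y$ is finite over $\Lambda$. A desingularization of $Y$ is a connected manifold with a proper surjection $\pi_Y$ onto $\Lambda$. It carries the pulled back family and a marked point $b_Y$, with $f^p(b_Y)\equiv b\circ\pi_Y$ and $b_Y\not\equiv b\circ\pi_Y$. So $b_Y$ is not persistently periodic.

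Let $w_n^Y$ be the analogue of $w_n$ for the target $b_Y$. Since $f^p$ is Lipschitz, $w_n^Y\le w_{n+p}\circ\pi_Y+O(1)$. So $w^Y_n=O(n)$ at any point over $\lambda_0$, and the first case applies to $w_n^Y$. By \eqref{eq:prod}, for almost every $\lambda\in K$,
\[
w_{n+p}(\lambda)=\ell\,w_n(\lambda)+\sum_Ym_Y\sum_{\pi_Y(y)=\lambda}w_n^Y(y)+O(1).
\]
The pullback by $\pi_Y$ of a volume form is smooth, and $\pi_Y^{-1}(K)$ is compact. Hence $\int_Kw_{n+p}\le\ell\int_Kw_n+O(\eta_1^n)$ for any $\eta_1\in(1,d_b)$. This gives $\int_Kw_n=O(d_b^n)$. \qed

\subsection{Conclusion of the proof of Theorem B}\label{sec:concl}
Suppose that $a$ is active at some $\lambda_1$. Choose a repelling cycle of $f_{\lambda_1}$ of period at least $3$ that avoids $b(\lambda_1)$, and follow it holomorphically. By Montel's theorem, $a$ lands on this cycle at some $\lambda_0$ close to $\lambda_1$. Then $w_n(\lambda_0)=O(1)$ for large $n$. Theorem \ref{thm:prox} and \eqref{eq:pot} give the result.

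Suppose now that $a$ is passive everywhere. The statement is local, so we may take $\Lambda$ to be a ball. Here $T_a=0$, and the $v_n$ are PSH and locally uniformly bounded above. If $b$ is not a limit of a subsequence of $(a_n)$, then $(v_n)$ is bounded in $L^1_{\rm loc}$ by the compactness theorem, and we are done. So assume that $a_{n_k}\to b$, and apply the classification of passive points.

In case (i), the graphs of the $a_n$ are pairwise disjoint. By Hurwitz's theorem, $[a_n=b]=0$ for all $n\geq 1$. Case (ii) would give $a_n\equiv b$ for some $n\ge1$, which is excluded.

In case (iii), $b$ belongs to the attracting cycle, of period $p$ say. Choose $\lambda_0$ such that $a_n(\lambda_0)\ne b(\lambda_0)$ for all $n\ge1$, and such that $f^p_{\lambda_0}$ has its generic local degree $\ell$ at $b(\lambda_0)$. Near $b(\lambda_0)$ we have $\sigma(f_{\lambda_0}^p(x),b(\lambda_0))\asymp\sigma(x,b(\lambda_0))^\ell$. So $w_n(\lambda_0)=O(n+d_b^n)$. By the compactness theorem, $v_n/(n+d_b^n)$ is bounded in $L^1_{\rm loc}$.

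In case (iv), Hurwitz's theorem shows that $[a_n=b]$ is supported on the analytic set of preperiodic parameters. It suffices to bound its multiplicity along each irreducible hypersurface $Z$ in that set. By Baire's theorem, there is $n_0$ such that $a_{n_0}$ lies on the neutral cycle along an open piece of $Z$. Let $p$ be the period of the cycle. For $n\ge n_0$, the difference between $a_n$ and the corresponding point of the cycle vanishes along this piece to a finite order $k$ that does not depend on $n$. Replacing $n$ by $n+p$ multiplies its leading coefficient by the multiplier, which is not a root of unity. So $a_n-a_{n'}$ vanishes to order exactly $k$ for distinct $n,n'\ge n_0$ that are congruent modulo $p$. Hence $a_n-b$ vanishes to order greater than $k$ for at most $p$ values of $n\ge n_0$. The currents $[a_n=b]$ thus have locally bounded mass. \qed

\section{Proof of Theorem B$'$}\label{sec:Bp}

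Work locally on $V$, and let ${\rm Res}$ be the resultant of $\tilde f$. We have $C^{-1}|{\rm Res}|\,\|x\|^d\le\|\tilde f(x)\|\le C\|x\|^d$. So the functions $H_n=d^{-n}\log\|\tilde a_n\|$ converge in $L^1_{\rm loc}$ to a PSH function $H$, and
\begin{equation}\label{eq:res}
-Cd^{-n}\le H_n-H\le Cd^{-n}\big(1+\log^+(1/|{\rm Res}|)\big).
\end{equation}
The current $\ddc H$ is globally defined and equals $T_a$ outside $V_{\rm deg}$. We show that it is the limit.

Suppose that $a$ is active somewhere. The PSH functions $d^{-n}\log|\tilde a_n\wedge\tilde b|$ are locally uniformly bounded above. By Section \ref{sec:concl} and Theorem \ref{thm:prox}, they converge to $H$ in $L^1_{\rm loc}$ outside $V_{\rm deg}$, because $d_b<d$. As in \cite[Section 4]{CR}, the compactness theorem extends this convergence across $V_{\rm deg}$, which has measure zero.

Otherwise $\ddc H$ is supported on $V_{\rm deg}$. So it equals $\sum c_i[Y_i]$, where the $Y_i$ are the irreducible components of $V_{\rm deg}$. Let $\mathcal D_n$ be the common divisor of the two coordinates of $\tilde a_n$. Comparing Lelong numbers in \eqref{eq:res} shows that $\mathcal D_n$ has multiplicity $d^nc_i+O(1)$ along $Y_i$. Hence $d^{-n}[\mathcal D_n]\to\ddc H$. If $\omega$ is the Fubini--Study form, it follows that
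\[
d^{-n}a_n^*\omega=\ddc H_n-d^{-n}[\mathcal D_n]\longrightarrow0 .
\]
The current $[\tilde a_n\wedge\tilde b=0]-[\mathcal D_n]$ is positive and cohomologous to $a_n^*\omega+b^*\omega$. Since $V$ is projective, its mass is $o(d^n)$. \qed

\section{Proof of Theorem A}\label{sec:A}

\subsection{Renormalization}
We recall the setup of \cite[Section 5]{CR}. Let $Z_n(q,y)$ be the Potts partition function of $\Gamma_n$. It is the sum, over all colorings of the vertices with $q$ colors, of $y$ raised to the number of monochromatic edges. It is a polynomial in $q$ and $y$, and $P_n(q)=Z_n(q,0)$ is the chromatic polynomial. Let $\U_n$ and $\V_n$ be the corresponding sums when the two marked vertices are given fixed equal colors and fixed distinct colors, respectively. Then
\[
Z_n=q\big(\U_n+(q-1)\V_n\big),\qquad(\U_0,\V_0)=(y,1),\qquad(\U_{n+1},\V_{n+1})=F_q(\U_n,\V_n).
\]
Here $F_q$ is a pair of homogeneous polynomials with coefficients in $\mathbb Z[q]$, whose degree $d\ge2$ is the number of edges of $\Gamma$. No symmetry of $\Gamma$ is needed, because the contribution of a copy of $\Gamma_n$ depends only on whether its marked vertices have the same color.

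Counting vertices gives $|V_n|=\alpha d^n+O(1)$ with $\alpha>0$. For probability measures, convergence against compactly supported functions on $\C$ implies weak convergence on $\PP$. So it suffices to study $d^{-n}[P_n/q=0]$ on $\C$.

\subsection{The case of a common factor}
Suppose that $F_q=S_q\cdot G_q$, where $S_q$ is a homogeneous polynomial of positive degree and $G_q$ is a pair of degree at most $d-1$, both with coefficients in $\C[q]$. Put $S_j(q)=S_q(G_q^j(0,1))$. By induction,
\[
F_q^n(0,1)=\prod_{j<n}S_j(q)^{d^{n-1-j}}\cdot G_q^n(0,1).
\]
The coordinates of $G_q^j(0,1)$, and the polynomial $S_j$, have degree $O(j(d-1)^j+1)$ in $q$. No $S_j$ vanishes identically, since $P_n\not\equiv0$. So $d^{-n}[P_n/q=0]$ converges in total variation to $\sum_{j\ge0}d^{-1-j}[S_j=0]$.

\subsection{The case of no common factor}
Now $F_q$ defines a rational map $f_q$ of degree $d$ for all $q$ outside a finite set $\Sigma$, which we take to contain $0$. Let $a(q)=0$ and $b(q)=1-q$. Then $\tilde a_n\wedge\tilde b=P_n/q\not\equiv0$. Moreover, $b$ is fixed by $f_q^p$ with generic local degree $\ell$ exactly when $Z_p$ vanishes to order $\ell\geq 1$ along the line $y=1-q$.

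For any graph, this order of vanishing is the number of bridges. Indeed, contracting a bridge divides the partition function by $y+q-1$. For a graph without bridges, the restriction to the line is the flow polynomial, up to sign and a power of $q$, and this is not zero \cite{Sok}.

If $\Gamma$ has a bridge, then $d_b$ is therefore the number of its bridges. If it has none, then neither does any $\Gamma_p$ with $p\ge1$, and $d_b=1$. So $d_b<d$ unless $\Gamma$ is a tree, and Theorem B$'$ with $V=\PP$ gives convergence. If $\Gamma$ is a tree, then $P_n=q(q-1)^{|V_n|-1}$, and $\mu$ is the Dirac mass at $1$.

Finally, let $\Gamma$ be $2$-connected. Then $Z_1/q$ is irreducible \cite[Proposition 5.1]{CR}. The polynomial $\U_1$ is monic of degree $d$ in $y$, and $\V_1\ne0$ has smaller degree. A common factor of $F_q$ would thus give a proper factor of $Z_1/q$, so there is none. Since $\Gamma$ has no bridge, $d_b=1$. Theorem B with $\Lambda=\C\setminus\Sigma$ and $\eta=d^\eps$ gives the stated rate. \qed

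\section{Examples}\label{sec:ex}

In each example $f$ does not depend on $\lambda$ and $a(\lambda)=\lambda$. Thus $T_a$ is the measure of maximal entropy $\mu_f$.

\subsection{One cannot take $\eta=1$}
Let $f(z)=z^d+z/2$ and $b=0$, so that $d_b=1$. The Julia set and the nonzero roots of all the $f^n$ lie in a fixed compact subset of $\C\setminus\{0\}$. Let $\phi$ be smooth, compactly supported in $\C\setminus\{0\}$, and equal to $\log|z|$ on that set. The product of the nonzero roots of $f^n$ has modulus $2^{-n}$. Also $\int\log|z|\,d\mu_f=0$, because $f$ is monic and $0$ has a bounded orbit. Hence
\[
\big\langle d^{-n}[f^n=0]-\mu_f,\ \phi\big\rangle=-nd^{-n}\log2 .
\]
This also answers a question of Hao and Ji \cite[Question 1.7]{HJ}, who asked whether the order $nd^{-n}$ is ever attained.

\subsection{One cannot take $\eta<d_b$}
Let $f(z)=z^d+z^\ell$ with $2\le\ell<d$, and let $b=0$, so that $d_b=\ell$. On a small disc about $0$, the measure $\mu_f$ vanishes and $[f^n=0]$ is $\ell^n$ times the Dirac mass at $0$. So the error has exact order $(d_b/d)^n$.

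\subsection{Periodic points and moving targets}
Let $f$ be any rational map of degree $d\ge2$. Let $g$ be a nonconstant rational map different from every $f^n$, $n\ge1$. Take $\Lambda=\PP$ and $b=g$, so that $d_b=1$. For every $\eta>1$, Theorem B gives
\[
\Big|\frac1{d^n}\sum_{f^n(z)=g(z)}\phi(z)-\int\phi\,d\mu_f\Big|\le C\Big(\frac\eta d\Big)^n\|\phi\|_{C^2},
\]
where solutions are counted with multiplicity. The case $g(z)=z$ is the equidistribution of periodic points.

\begin{thebibliography}{99}

\bibitem{CR} I. Chio and R. K. W. Roeder, \emph{Chromatic zeros on hierarchical lattices and equidistribution on parameter space}, Ann. Inst. Henri Poincar\'e D 8 (2021); arXiv:1904.02195.

\bibitem{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003), 43--73.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Equidistribution speed for endomorphisms of projective spaces}, Math. Ann. 347 (2010), 613--626.

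\bibitem{DO} D. Drasin and Y. Okuyama, \emph{Equidistribution and Nevanlinna theory}, Bull. Lond. Math. Soc. 39 (2007), 603--613.

\bibitem{Duj} R. Dujardin, \emph{Bifurcation currents and equidistribution in parameter space}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014, 515--566.

\bibitem{DF} R. Dujardin and C. Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008), 979--1032.

\bibitem{GOV} T. Gauthier, Y. Okuyama and G. Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, arXiv:1705.05276.

\bibitem{GV1} T. Gauthier and G. Vigny, \emph{Distribution of postcritically finite polynomials II: speed of convergence}, arXiv:1505.07325.

\bibitem{GV2} T. Gauthier and G. Vigny, \emph{Quantitative equidistribution of periodic points for rational maps}, arXiv:2505.02608.

\bibitem{HJ} M. Hao and Z. Ji, \emph{Equidistribution speed of iterated preimages for rational maps on the Riemann sphere}, arXiv:2602.13950.

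\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{LPS} G. Levin, F. Przytycki and W. Shen, \emph{The Lyapunov exponent of holomorphic maps}, Invent. Math. 205 (2016), 363--382.

\bibitem{Ok1} Y. Okuyama, \emph{Equidistribution of rational functions having a superattracting periodic point towards the activity current and the bifurcation current}, Conform. Geom. Dyn. 18 (2014), 217--228.

\bibitem{Ok2} Y. Okuyama, \emph{Selberg and Brolin on value distribution of complex dynamics}, arXiv:2602.08454.

\bibitem{Prz} F. Przytycki, \emph{Lyapunov characteristic exponents are nonnegative}, Proc. Amer. Math. Soc. 119 (1993), 309--317.

\bibitem{Sok} A. D. Sokal, \emph{The multivariate Tutte polynomial (alias Potts model) for graphs and matroids}, in Surveys in Combinatorics 2005, Cambridge Univ. Press, 173--226.

\end{thebibliography}

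\end{document}
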